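\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Hall algebras as cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Bergner, Kuhn and Zakharevich that the Hall algebra of a finite graph, reduced modulo~$2$, is the cohomology ring of the geometric realization of its $2$-Segal set. More generally, if the intervals of a $2$-Segal set are homology spheres, then its Hall algebra with an inner differential is a model for its cochains. For graphs we also find the homotopy type of the realization: a Poincar\'e--Birkhoff--Witt basis of the Hall algebra identifies it with a polyhedral product of spheres. For a graph without loops, we express all its homotopy groups through those of spheres and show that its cohomology ring determines the graph.
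\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $2$-Segal set is a simplicial set that behaves like the Waldhausen construction of an exact category (\cite{DK,GKT1}). Accordingly, a $2$-Segal set~$X$ has both a Hall algebra $\HH(X)$, obtained by counting $2$-simplices, and a $K$-theory space $\Omega|X|$.

A basic example is the $2$-Segal set $X_G$ attached in~\cite{BOORS} to a finite graph~$G$. Its $1$-simplices are the subgraphs of~$G$, and its $2$-simplices are subgraphs whose vertices are divided into two parts. The algebra $\HH(X_G)$ is commutative, and Bergner, Kuhn and Zakharevich asked in an unpublished note whether it is the cohomology ring of a space. They proposed the following answer, recorded in \cite[Conjecture~1.1]{Tou}.

\begin{conjecture}\label{conj:BKZ}
For any finite graph~$G$, the algebras $\HH(X_G)\otimes\FF_2$ and $H^*(|X_G|;\FF_2)$ are isomorphic.
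\end{conjecture}

The closest earlier work is that of Toury~\cite{Tou}. He presented the Hall algebra by primitive generators indexed by connected subgraphs and realized it as the integral cohomology ring of a polyhedral product, leaving the conjecture about $|X_G|$ open. We settle it. Graphs may have loops and multiple edges unless stated otherwise.

\begin{theorem}\label{th:graph}
Conjecture~\ref{conj:BKZ} holds. The isomorphism sends a subgraph with $n$ vertices to a class of degree~$n$.
\end{theorem}

This is a case of a statement about a much wider class of $2$-Segal sets. Suppose that the edges of~$X$ have an additive length, and let $\theta\in\HH(X)$ be the sum of the edges of length one. We call~$X$ \emph{spherical} if the factorizations of each edge form a homology sphere modulo~$2$ (see Definition~\ref{def:spherical}).

\begin{maintheorem}\label{th:main}
Let $X$ be a spherical $2$-Segal set. Then $\ad\theta=[\theta,-]$ is a differential on $\HH(X)\otimes\FF_2$, and there is a quasi-isomorphism of differential graded algebras
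\[
\Phi:C^*(X;\FF_2)\longrightarrow\big(\HH(X)\otimes\FF_2,\ \ad\theta\big),
\]
where $C^*$ denotes normalized cochains. In particular, $H^*(|X|;\FF_2)\cong\HH(X)\otimes\FF_2$ if and only if $\theta$ is central modulo~$2$.
\end{maintheorem}

Both theorems are proved in Section~\ref{sec:main}. Over~$\ZZ$, the cohomology of $|X_G|$ is the Hall algebra twisted by signs, and a doubled version of $|X_G|$ gives the Hall algebra itself (Theorem~\ref{th:integral}).

It turns out that the Hall algebra controls the whole homotopy type. The monomials in vertex-disjoint connected subgraphs form a basis of $\HH(X_G)$, and this Poincar\'e--Birkhoff--Witt (PBW) property lifts to spaces.

\begin{theorem}\label{th:type}
Let $G$ be a finite graph. Assign to each connected subgraph~$P$ a pointed sphere of dimension $|V(P)|$. Then $|X_G|$ is homotopy equivalent to the subspace of the product of these spheres formed by the points whose coordinates other than the base point are indexed by pairwise vertex-disjoint subgraphs.
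\end{theorem}

A more general statement (Theorem~\ref{th:PBW-type}), which also covers hypergraphs, matroids and set partitions, is proved in Section~\ref{sec:PBW}. It allows us to compute the $K$-groups $\pi_{n+1}|X_G|$ of a graph.

\begin{theorem}\label{th:homotopy}
Let $G$ be a finite graph without loops and with at least one edge. Then $\pi_1|X_G|\cong\ZZ^{V(G)}$, and for $n\ge2$
\[
\pi_n|X_G|\cong\bigoplus_{m=2}^n\pi_n(S^m)^{\oplus\aleph_0}.
\]
\end{theorem}

Thus, as abstract groups, the $K$-groups of such a graph see only its number of vertices. The cohomology ring, by contrast, is a complete invariant.

\begin{theorem}\label{th:rigid}
For finite graphs $G$, $G'$ without loops, the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ and $G'$ are isomorphic;
\item[(b)] $|X_G|$ and $|X_{G'}|$ are homotopy equivalent;
\item[(c)] $\HH(X_G)\otimes\FF_2$ and $\HH(X_{G'})\otimes\FF_2$ are isomorphic as graded algebras.
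\end{enumerate}
\end{theorem}

The last two theorems are proved in Section~\ref{sec:groups}.

Several of our tools have precedents. Inner differentials such as $\ad\theta$ occur in discrete differential calculus (\cite{DM}). The cubical models of \S\ref{subs:cubical} generalize the Salvetti complexes of right-angled Artin groups (\cite{CD}). The triangularity argument in \S\ref{subs:pf-PBW} is the one behind PBW bases of Hall algebras of exact categories (\cite{BG}), and it is also familiar for Hopf monoids (\cite{AM}). The loop space splitting in \S\ref{subs:loops} follows the method used for flag complexes in~\cite{PT,Sta}.

\section{Definitions and main results}

\subsection{$2$-Segal sets and Hall algebras}
Let $X$ be a simplicial set with all $X_n$ finite. For $\sigma\in X_n$ we write $\sigma_{ij}\in X_1$ for its edge from vertex~$i$ to vertex~$j$. We call $\sigma_{0n}$ the \emph{long edge} and the $\sigma_{i-1,i}$ the \emph{principal edges}. The long edge of a vertex is the degenerate edge at that vertex. One says that~$X$ is \emph{$2$-Segal} if the map
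\begin{equation}\label{eq:2segal}
X_n\longrightarrow X_{\{0,\dots,i,j,\dots,n\}}\times_{X_{\{i,j\}}}X_{\{i,\dots,j\}}
\end{equation}
is bijective for all $0\le i<j\le n$. Its \emph{Hall algebra} $\HH(X)$ is the free abelian group on~$X_1$ with the product
\[
x\cdot y=\sum_{\tau\in X_2\,:\,\tau_{01}=x,\ \tau_{12}=y}\tau_{02}.
\]
It is associative, and its unit is the sum of the degenerate edges (\cite{DK,GKT1}).

A \emph{length function} on~$X$ is a map $\ell:X_1\to\ZZ_{\ge0}$ such that
\begin{enumerate}
\item[(i)] $\ell(\tau_{02})=\ell(\tau_{01})+\ell(\tau_{12})$ for all $\tau\in X_2$;
\item[(ii)] a simplex is degenerate if and only if one of its principal edges has length~$0$.
\end{enumerate}
It defines a grading of $\HH(X)$. We put $\theta=\sum_{\ell(x)=1}x$.

\subsection{Spherical $2$-Segal sets}
Fix a length function. For $x\in X_1$, let $C_n(x)$ be the $\FF_2$-vector space spanned by the nondegenerate $n$-simplices with long edge~$x$. Inner faces preserve the long edge and, by (i) and~(ii), nondegeneracy. So $C_*(x)$ is a complex with the differential
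\[
\partial\sigma=\sum_{0<i<n}d_i\sigma,\qquad\sigma\in C_n(x).
\]
It vanishes in degrees above $\ell(x)$.

Call a simplex \emph{full} if all its principal edges have length one. In particular, vertices are full. The full simplices with long edge~$x$ form the basis of $C_{\ell(x)}(x)$, and we denote their sum by~$[x]$.

\begin{definition}\label{def:spherical}
A $2$-Segal set with a length function is \emph{spherical} if, for every edge~$x$, the chain $[x]$ is a cycle whose class is a basis of the total homology of $C_*(x)$.
\end{definition}

The map of Theorem~\ref{th:main} is given on an $n$-cochain~$c$ by
\begin{equation}\label{eq:Phi}
\Phi(c)=\sum_{\ell(x)=n}c([x])\,x=\sum_{\sigma\in X_n\ \text{full}}c(\sigma)\,\sigma_{0n}.
\end{equation}

\subsection{Restriction systems}
The following is a finite version of Schmitt's restriction species (\cite{Sch}; see also~\cite{GKT2}).

\begin{definition}
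A \emph{restriction system} $R$ on a finite set~$V$ consists of finite sets $R(S)$, $S\subset V$, and maps $R(S)\to R(T)$, $x\mapsto x|_T$, for $T\subset S$. We require that $R(\emptyset)=\{*\}$, $x|_S=x$ and $(x|_T)|_U=x|_U$.
\end{definition}

We also write $R$ for the disjoint union of the $R(S)$, and $\supp x=S$ for $x\in R(S)$. For a graph~$G$ with vertex set~$V$, let $R_G(S)$ be the set of subgraphs of~$G$ with vertex set~$S$. For $H\in R_G(S)$, let $H|_T$ be the subgraph of~$H$ induced on~$T$.

Define a simplicial set $X_R$ as follows. Its $n$-simplices are the tuples $(x;S_1,\dots,S_n)$, where $x\in R$ and $\supp x=S_1\sqcup\dots\sqcup S_n$, with empty parts allowed. For $0<i<n$ the face $d_i$ merges $S_i$ and $S_{i+1}$. The faces $d_0$ and $d_n$ delete $S_1$ and $S_n$, respectively, and restrict~$x$ to what remains. Degeneracies insert an empty part. For $R=R_G$ this is the simplicial set $X_G$ of~\cite{BOORS}.

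Condition~\eqref{eq:2segal} holds because a simplex amounts to the simplex obtained by merging $S_{i+1},\dots,S_j$, together with an ordered partition of the merged part. Clearly $\ell(x)=|\supp x|$ is a length function. The algebra $\HH(R):=\HH(X_R)$ has basis~$R$. For $x\in R(S)$ and $y\in R(T)$ we have $x\cdot y=0$ if $S\cap T\ne\emptyset$, and otherwise
\begin{equation}\label{eq:product}
x\cdot y=\sum_{z\in R(S\sqcup T)\,:\,z|_S=x,\ z|_T=y}z.
\end{equation}
In particular, $\HH(R)$ is commutative.

\subsection{Cubical models}\label{subs:cubical}
Let $d\ge1$ and $D=[0,1]^d$. Define
\[
B_dR=\Big(\coprod_{S\subset V}R(S)\times D^S\Big)\Big/\sim,
\]
where $(x,t)\sim(x|_{S\setminus\{v\}},t|_{S\setminus\{v\}})$ whenever $t_v\in\partial D$. Every point has a unique representative $(x,t)$ with all $t_v$ in the interior of~$D$. So $B_dR$ is a finite CW complex with one cell of dimension $d\,\ell(x)$ for each $x\in R$.

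Fix a total order on~$V$. For disjoint $S,T\subset V$, put $\varepsilon(S,T)=(-1)^{\#\{(u,v)\in S\times T\,:\,u>v\}}$.

\begin{theorem}\label{th:integral}
Let $R$ be a restriction system.
\begin{enumerate}
\item[(a)] $|X_R|$ is homeomorphic to $B_1R$.
\item[(b)] $H^*(B_dR;\ZZ)$ has a basis $\{\xi_x\}_{x\in R}$ with $\deg\xi_x=d\,\ell(x)$. For $x\in R(S)$ and $y\in R(T)$, the product $\xi_x\xi_y$ vanishes if $S\cap T\neq\emptyset$, and otherwise
\[
\xi_x\xi_y=\varepsilon(S,T)^d\sum_{z\in R(S\sqcup T)\,:\,z|_S=x,\ z|_T=y}\xi_z .
\]
\end{enumerate}
In particular, $H^*(B_2R;\ZZ)\cong\HH(R)$.
\end{theorem}

This is proved in Section~\ref{sec:cubical}. For $d=1$ it gives a second proof of Theorem~\ref{th:graph}. It also shows that characteristic~$2$ is needed there: if $G$ has at least two vertices, then $H^*(|X_G|;\Bbbk)$ is not commutative for any field $\Bbbk$ of characteristic other than~$2$.

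\subsection{PBW sets and polyhedral products}
Let $\PP\subset R\setminus\{*\}$. A \emph{packing} of~$\PP$ is a subset $\pi\subset\PP$ whose elements have pairwise disjoint supports. We denote the union of these supports by $\supp\pi$. By~\eqref{eq:product},
\begin{equation}\label{eq:monomial}
\prod_{P\in\pi}P=\sum_{z\in R}m_{\pi,z}\,z,
\end{equation}
where $m_{\pi,z}=1$ if $\supp z=\supp\pi$ and $z|_{\supp P}=P$ for all $P\in\pi$, and $m_{\pi,z}=0$ otherwise.

\begin{definition}
We call $\PP$ a \emph{PBW set} if the monomials~\eqref{eq:monomial}, indexed by the packings of~$\PP$, form a $\ZZ$-basis of $\HH(R)$.
\end{definition}

We say that $R$ \emph{has disjoint unions} if it is equipped with maps $R(S)\times R(T)\to R(S\sqcup T)$, $(x,y)\mapsto x\sqcup y$, for disjoint $S$ and~$T$, which are commutative and associative with unit~$*$ and satisfy
\[
(x\sqcup y)|_U=x|_{U\cap S}\sqcup y|_{U\cap T},\qquad U\subset S\sqcup T.
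\]
An element $z\ne *$ is \emph{connected} if it is not a disjoint union of two elements other than~$*$. For $R_G$ these notions have their usual meaning.

\begin{proposition}\label{prop:PBW}
If $R$ has disjoint unions, then its connected elements form a PBW set.
\end{proposition}

For nonempty $S\subset V$, let $\Sph^S=D^S/\partial(D^S)$, a pointed sphere of dimension $d|S|$. Define
\[
Z_d(\PP)=\Big\{(w_P)\in\prod_{P\in\PP}\Sph^{\supp P}\ :\ \{P: w_P\text{ is not the base point}\}\text{ is a packing}\Big\}.
\]
This is a polyhedral product in the sense of~\cite{BBCG}. It has one cell $e_\pi$, of dimension $d|\supp\pi|$, for each packing~$\pi$.

\begin{theorem}\label{th:PBW-type}
If $\PP$ is a PBW set for a restriction system~$R$, then $B_dR$ is homotopy equivalent to $Z_d(\PP)$ for every $d\ge1$.
\end{theorem}

Proposition~\ref{prop:PBW} and Theorem~\ref{th:PBW-type} are proved in Section~\ref{sec:PBW}. Together with Theorem~\ref{th:integral}(a), they yield Theorem~\ref{th:type}.

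\section{Examples}

\subsection{Small graphs}
If $G$ has $n$ vertices and no edges, then $|X_G|$ is the torus~$T^n$.

Let $G$ be a single edge with ends $a$ and~$b$. It has five subgraphs, and $a\cdot b$ is the sum of the two subgraphs on $\{a,b\}$. The space $|X_G|$ consists of two tori with a common $1$-skeleton, so $|X_G|\simeq T^2\vee S^2$.

Let $G$ be the path with consecutive vertices $a,b,c$. It has $1,3,5,4$ subgraphs on $0,1,2,3$ vertices, and these are the Betti numbers of~$|X_G|$. Up to homotopy, $|X_G|$ is obtained from~$T^3$ by gluing a copy of $S^2\times S^1$ along each of the circles $a$ and~$c$, and taking the wedge with~$S^3$.

\subsection{Other systems with disjoint unions}
Take $R(S)$ to be the set of all hypergraphs, all partial orders, all matroids or all set partitions on~$S$, with the usual restriction maps and disjoint unions (direct sums, for matroids). In each case $|X_R|$ is homotopy equivalent to a polyhedral product with one sphere for each connected structure. For set partitions there is exactly one sphere of dimension $|S|$ for each nonempty $S\subset V$.

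\subsection{Face posets}
Let $X$ be the nerve of the poset of nonempty faces of a finite simplicial complex~$K$. Give the edge $F\subset F'$ the length $\dim F'-\dim F$. All intervals of this poset are Boolean lattices, so~$X$ is spherical by the argument of \S\ref{subs:pf-graph}. Here $\HH(X)$ is the incidence algebra and $|X|\cong|K|$. Thus Theorem~\ref{th:main} applies to every finite homotopy type. The element $\theta$ is not central if $K$ has an edge.

\subsection{Rooted trees}
Theorem~\ref{th:graph} does not extend to the $2$-Segal sets of rooted trees studied in~\cite{Tou}. For the tree with two vertices there are three nondegenerate edges, forming the boundary of the only nondegenerate $2$-simplex. Hence $|X|\simeq S^1\vee S^1$ has total Betti number~$3$, while $\HH(X)$ has rank~$4$. The edge of length two has a single nontrivial factorization, so~$X$ is not spherical.

\section{Cochains of spherical $2$-Segal sets and proof of Main Theorem}\label{sec:main}

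Throughout this section $X$ is spherical and coefficients are taken in~$\FF_2$.

\subsection{Products and differentials}

\begin{lemma}\label{lem:mult}
The map $\Phi$ is a homomorphism of graded unital algebras.
\end{lemma}

\begin{proof}
Let $c\in C^p(X)$ and $c'\in C^q(X)$, and put $n=p+q$. Suppose first that $p,q\ge1$. Applying~\eqref{eq:2segal} twice, we see that
\[
\sigma\mapsto(\tau,\sigma',\sigma'')=\big(\sigma|_{\{0,p,n\}},\ \sigma|_{\{0,\dots,p\}},\ \sigma|_{\{p,\dots,n\}}\big)
\]
is a bijection from $X_n$ onto the set of triples in $X_2\times X_p\times X_q$ such that $\tau_{01}$ and $\tau_{12}$ are the long edges of $\sigma'$ and~$\sigma''$. The simplex $\sigma$ is full exactly when $\sigma'$ and $\sigma''$ are. Since $(c\cup c')(\sigma)=c(\sigma')c'(\sigma'')$ and $\sigma_{0n}=\tau_{02}$, formula~\eqref{eq:Phi} gives
\[
\Phi(c\cup c')=\sum_{\sigma',\sigma''\ \text{full}}c(\sigma')c'(\sigma'')\ \sigma'_{0p}\cdot\sigma''_{0q}=\Phi(c)\cdot\Phi(c').
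\]

By (ii), left multiplication by the degenerate edge at a vertex fixes the edges starting at that vertex and kills the others. Similarly, right multiplication selects the edges ending there. This settles the cases $p=0$ and $q=0$, and shows that $\Phi(1)=1$.
\end{proof}

\begin{lemma}\label{lem:diff}
We have $\theta^2=0$ and $\Phi(\delta c)=[\theta,\Phi(c)]$ for every cochain~$c$.
\end{lemma}

\begin{proof}
If $\ell(x)=2$, the coefficient of~$x$ in $\theta^2$ is the number of full simplices with long edge~$x$. This is also the coefficient of~$x$ in $\partial[x]=0$. Hence $\theta^2=0$.

Let $u$ be the $1$-cochain equal to~$1$ on the edges of length one and to~$0$ on the others, so that $\Phi(u)=\theta$. For $c\in C^n(X)$ and a full simplex $\sigma\in X_{n+1}$ we have
\[
(\delta c)(\sigma)=c(d_0\sigma)+c(d_{n+1}\sigma)+c(\partial\sigma)=(u\cup c+c\cup u)(\sigma)+c(\partial\sigma).
\]
Sum this over all full $\sigma$ with a given long edge~$x$. The last terms add up to $c(\partial[x])=0$. Thus $\Phi(\delta c)=\Phi(u\cup c+c\cup u)$, and Lemma~\ref{lem:mult} applies.
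\end{proof}

Since $(\ad\theta)^2=\ad(\theta^2)$ in characteristic~$2$, it follows that $\ad\theta$ is a differential and $\Phi$ is a map of differential graded algebras.

\subsection{Proof of Theorem~\ref{th:main}}
The simplices whose long edge has length less than~$m$ form a simplicial subset of~$X$. Let $F^m\subset C^*(X)$ be the subcomplex of cochains vanishing on it. Filter the Hall algebra by the subcomplexes spanned by the edges of length at least~$m$. Both filtrations are finite, and $\Phi$ respects them by~\eqref{eq:Phi}.

The outer faces of a nondegenerate simplex have strictly shorter long edges than the simplex itself. Therefore
\[
F^m/F^{m+1}=\bigoplus_{\ell(x)=m}\operatorname{Hom}(C_*(x),\FF_2)
\]
as complexes. The corresponding quotient of the Hall algebra is $\bigoplus_{\ell(x)=m}\FF_2x$, placed in degree~$m$. On the summand indexed by~$x$, the map induced by $\Phi$ is evaluation at~$[x]$. By Definition~\ref{def:spherical}, this is a quasi-isomorphism. The five lemma now shows that $\Phi$ is a quasi-isomorphism.

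Finally, a finite-dimensional complex has the same dimension as its cohomology only if its differential vanishes. This gives the last assertion.\qed

\subsection{Proof of Theorem~\ref{th:graph}}\label{subs:pf-graph}
We show that $X_R$ is spherical for any restriction system~$R$. Let $x\in R(S)$. If $|S|\le1$, then $C_*(x)$ is one-dimensional and spanned by~$[x]$.

Let $|S|\ge2$. A basis of $C_n(x)$ is given by the ordered partitions of~$S$ into $n$ nonempty parts, that is, by the chains
\[
S_1\subsetneq S_1\cup S_2\subsetneq\dots\subsetneq S_1\cup\dots\cup S_{n-1}
\]
of proper nonempty subsets of~$S$. Each inner face deletes one member of the chain. So, up to a shift of degree by two, $C_*(x)$ is the augmented chain complex of the barycentric subdivision of the boundary of the simplex on~$S$. This is a sphere of dimension $|S|-2$, and $[x]$ is its fundamental cycle.

Since $\HH(R)$ is commutative, $\ad\theta=0$. By Theorem~\ref{th:main}, $\Phi$ induces an isomorphism of graded algebras $H^*(|X_R|;\FF_2)\to\HH(R)\otimes\FF_2$. It remains to take $R=R_G$.\qed

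\section{Cubical models and proof of Theorem~\ref{th:integral}}\label{sec:cubical}

\subsection{Proof of Theorem~\ref{th:integral}(a)}
Write $\Delta^n=\{0\le u_1\le\dots\le u_n\le1\}$. Its $i$-th face is given by $u_i=u_{i+1}$, where $u_0=0$ and $u_{n+1}=1$. Send
\[
\big((x;S_1,\dots,S_n),u\big)\mapsto(x,t)\in B_1R,\qquad t_v=u_i\ \text{ for }v\in S_i.
\]
On the $i$-th face of $\Delta^n$ this agrees with the map attached to the $i$-th face of the simplex. It does not depend on $u_i$ when $S_i$ is empty. So we obtain a continuous map $|X_R|\to B_1R$.

A point of $|X_R|$ has a unique representative in which all $S_i$ are nonempty and $0<u_1<\dots<u_n<1$. Such representatives correspond bijectively to the pairs $(x,t)$ with $t\in(0,1)^{\supp x}$: the $u_i$ are the values of~$t$ and the $S_i$ are its level sets. Our map is thus a continuous bijection of compact Hausdorff spaces, hence a homeomorphism.\qed

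\subsection{Collapse maps}
Let $J\subset[0,1]$ be a closed interval of positive length. Let $\rho_J:[0,1]\to[0,1]$ be the continuous map that equals~$0$ to the left of~$J$, equals~$1$ to the right of~$J$, and maps $J$ onto $[0,1]$ affinely and increasingly. Let $r_J:D\to D$ apply $\rho_J$ to the first coordinate. Then $r_J$ is homotopic to the identity as a self-map of the pair $(D,\partial D)$.

For $x\in R(S)$ with $S\neq\emptyset$, define $c_{x,J}:B_dR\to\Sph^S$ by
\[
c_{x,J}(z,t)=\begin{cases}(r_Jt_v)_{v\in S},&\text{if } S\subset\supp z\text{ and }z|_S=x,\\ \text{the base point},&\text{otherwise.}\end{cases}
\]
This respects the relation~$\sim$. Indeed, let $t_v\in\partial D$. If $v\in S$, both related pairs go to the base point. If $v\notin S$, deleting~$v$ changes neither the case distinction nor the formula.

The map $c_{x,J}$ is continuous and cellular, and its based homotopy class does not depend on~$J$. We will use the following observation repeatedly:
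\begin{equation}\label{eq:box}
\parbox{0.8\textwidth}{if $c_{x,J}(z,t)$ is not the base point, then $S\subset\supp z$ and the first coordinate of $t_v$ lies in the interior of~$J$ for every $v\in S$.}
\end{equation}

\subsection{Proof of Theorem~\ref{th:integral}(b)}
Fix a generator of $H^d(D,\partial D)$. Let $\iota_S\in H^{d|S|}(\Sph^S)$ be the cross product of its copies indexed by~$S$, taken in increasing order, and orient $D^S$ accordingly. Put $\xi_x=c_{x,J}^*\iota_S$ for $x\in R(S)$, $S\ne\emptyset$, and $\xi_*=1$.

Among the cells of dimension $d|S|$, the map $c_{x,J}$ has degree one on the cell~$x$ and is constant on the others. So $\xi_x$ is represented by the cellular cochain dual to~$x$. In particular, all these cochains are cocycles. Hence the cellular differential vanishes and the $\xi_x$ form a basis.

Let $x\in R(S)$ and $y\in R(T)$ with $S,T$ nonempty, and choose disjoint intervals $J,J'$. The product $\xi_x\xi_y$ is the pullback of $\iota_S\times\iota_T$ under
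\[
c:B_dR\to\Sph^S\wedge\Sph^T,\qquad b\mapsto c_{x,J}(b)\wedge c_{y,J'}(b).
\]
If $S\cap T\neq\emptyset$, then $c$ is constant by~\eqref{eq:box}. Otherwise $\Sph^S\wedge\Sph^T=\Sph^{S\sqcup T}$ and $\iota_S\times\iota_T=\varepsilon(S,T)^d\iota_{S\sqcup T}$. In this case $c$ is cellular. On a cell~$z$ of dimension $d|S\sqcup T|$, it has degree one if $\supp z=S\sqcup T$, $z|_S=x$ and $z|_T=y$, and it is constant otherwise. The formula for $\xi_x\xi_y$ follows.\qed

\section{PBW sets and proof of Theorem~\ref{th:PBW-type}}\label{sec:PBW}

\subsection{Proof of Proposition~\ref{prop:PBW}}\label{subs:pf-PBW}
Let $z=z_1\sqcup\dots\sqcup z_k$ with $\supp z_j=T_j$. For $U\subset\supp z$, the element $z|_U$ is the disjoint union of the $z_j|_{U\cap T_j}$. Therefore $z|_{T_j}=z_j$, and
\begin{equation}\label{eq:conn}
\text{if $z|_U$ is connected, then $U\subset T_j$ for some $j$.}
\end{equation}

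By induction on length, every element of~$R$ is a disjoint union of connected ones, which we call its components. By~\eqref{eq:conn}, two such decompositions have the same supports, and hence the same components. So $\pi\mapsto z_\pi=\bigsqcup_{P\in\pi}P$ is a bijection from the set of packings of connected elements onto~$R$.

Clearly $m_{\pi,z_\pi}=1$. Suppose that $m_{\pi,z}=1$. By~\eqref{eq:conn}, the partition of $\supp z$ into the supports of the elements of~$\pi$ refines its partition into the supports of the components of~$z$. Thus either $z$ has fewer than $|\pi|$ components, or the two partitions coincide and $z=z_\pi$. The matrix $(m_{\pi,z})$ is therefore unitriangular with respect to the number of components.\qed

\subsection{The comparison map}
Let $\PP$ be a PBW set. Choose pairwise disjoint intervals $J_P$, $P\in\PP$, so that those with $\ell(P)=1$ lie to the right of all those with $\ell(P)>1$. By~\eqref{eq:box}, the maps $c_{P,J_P}$ combine to a map
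\[
f=(c_{P,J_P})_{P\in\PP}:B_dR\longrightarrow Z_d(\PP).
\]
It sends the cell~$z$ into the union of the cells $e_\pi$ with $\supp\pi\subset\supp z$, so it is cellular. We identify $e_\pi$ with the interior of $D^{\supp\pi}$ and orient it accordingly.

\begin{lemma}\label{lem:matrix}
Let $\supp\pi=\supp z=S$. If $m_{\pi,z}=0$, then $f$ maps no point of the open cell~$z$ to~$e_\pi$. If $m_{\pi,z}=1$, the points of that cell mapped to $e_\pi$ form the open box
\[
U_\pi=\{t\in\operatorname{int}D^S:\ \text{the first coordinate of $t_v$ lies in $\operatorname{int}J_P$ for all $P\in\pi$, $v\in\supp P$}\},
\]
and $f:U_\pi\to e_\pi$ is an orientation-preserving homeomorphism.
\end{lemma}

\begin{proof}
The coordinates of $f(z,t)$ indexed by~$\pi$ all differ from the base point exactly when $m_{\pi,z}=1$ and $t\in U_\pi$. In that case let $Q\in\PP\setminus\pi$. Either $\supp Q\not\subset S$, or $\supp Q$ meets $\supp P$ for some $P\in\pi$. In both cases the $Q$-th coordinate is the base point by~\eqref{eq:box}. Finally, on $U_\pi$ the map $f$ only rescales coordinates by increasing affine maps.
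\end{proof}

So on cellular chains $f(z)=\sum_\pi m_{\pi,z}e_\pi$. By the PBW property this is an isomorphism of chain complexes. If $d\ge2$, both spaces are simply connected, and $f$ is a homotopy equivalence by Whitehead's theorem.

\subsection{The case $d=1$}
Write $B=B_1R$ and $Z=Z_1(\PP)$. The PBW property forces $\PP$ to contain all elements of length one. So the $1$-skeleta of $B$ and~$Z$ are wedges of circles indexed by these elements, and $f$ maps each circle to the corresponding one with degree one.

The $2$-cell $z\in R(\{u,v\})$ of~$B$ is attached along the commutator of $z|_{\{u\}}$ and $z|_{\{v\}}$. Every pair $a\in R(\{u\})$, $b\in R(\{v\})$ with $u\ne v$ arises in this way, since $a\cdot b$ belongs to a basis and is therefore nonzero. The $2$-cells of~$Z$ are attached either along these same commutators or trivially. Hence $f$ induces an isomorphism of fundamental groups, and both are identified with
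\[
\Gamma=\pi_1(Y),\qquad Y=\prod_{v\in V}Y_v,\qquad Y_v=\bigvee_{a\in R(\{v\})}S^1,
\]
by means of the coordinate projection $Z\to Y$.

The universal cover of~$Z$ is thus $\widetilde Z=Z\times_Y\prod_v\widetilde Y_v$, where each $\widetilde Y_v$ is a tree with a base vertex. For $a\in R(\{v\})$, let $\tilde a\cong[0,1]$ be the lift of the circle~$a$ that starts at the base vertex of $\widetilde Y_v$. Let $\tilde e_\pi$ be the lift of $e_\pi$ whose $v$-th tree coordinate lies in the interior of $\tilde a$ if $\pi$ contains some $a\in R(\{v\})$, and is the base vertex otherwise.

Let $\tilde f:\widetilde B\to\widetilde Z$ be the based lift of~$f$. For $z\in R(S)$, let $\tilde z$ be the lift of the cube $[0,1]^S$ whose corner~$0$ is the base point of $\widetilde B$. By uniqueness of lifts, the $v$-th tree coordinate of $\tilde f(\tilde z,t)$ is the base vertex if $v\notin S$. If $v\in S$, it is the point $\rho_{J_a}(t_v)$ of $\tilde a$, where $a=z|_{\{v\}}$.

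Now let $m_{\pi,z}=1$, $t\in U_\pi$, $P\in\pi$ and $v\in\supp P$. If $\ell(P)=1$, then $P=a$ and $0<\rho_{J_a}(t_v)<1$. If $\ell(P)>1$, then $t_v\in J_P$ lies to the left of~$J_a$, so $\rho_{J_a}(t_v)=0$. Therefore $\tilde f$ maps the box $U_\pi$ in $\tilde z$ onto $\tilde e_\pi$. By Lemma~\ref{lem:matrix},
\[
\tilde f(\tilde z)=\sum_\pi m_{\pi,z}\,\tilde e_\pi
\]
on cellular chains. The $\tilde z$ and the $\tilde e_\pi$ are bases of the two chain complexes over $\ZZ\Gamma$, and $(m_{\pi,z})$ is invertible over~$\ZZ$. Thus $\tilde f$ is an isomorphism on homology, and $f$ is a homotopy equivalence by Whitehead's theorem. This proves Theorem~\ref{th:PBW-type}.\qed

\section{Graphs without loops and proofs of Theorems~\ref{th:homotopy} and~\ref{th:rigid}}\label{sec:groups}

In this section $d=1$, and $G$ is a graph without loops with vertex set~$V$ and edge set~$E$. Its connected subgraphs are the vertices and the elements of the set~$\QQ$ of connected subgraphs with at least one edge. By Section~\ref{sec:PBW}, $|X_G|\simeq Z:=Z_1(V\sqcup\QQ)$ and $\pi_1(Z)=\ZZ^V$.

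\subsection{The universal cover}
For $P\in\QQ$, let $W_P$ be the wedge of copies of $\Sph^{V(P)}$ indexed by $\ZZ^{V(P)}$. For $\mathcal L\subset\QQ$, let $W(\mathcal L)\subset\prod_{P\in\mathcal L}W_P$ consist of the points whose coordinates other than the base point are indexed by a packing. These complexes have no $1$-cells, so they are simply connected.

\begin{lemma}\label{lem:cover}
The universal cover $\widetilde Z$ is homotopy equivalent to $W(\QQ)$.
\end{lemma}

\begin{proof}
The space $\widetilde Z$ consists of the pairs $(t,w)\in\RR^V\times Z_1(\QQ)$ such that $t|_{V(P)}\in\ZZ^{V(P)}$ whenever $w_P$ is not the base point. Define $g:\widetilde Z\to W(\QQ)$ by placing each such $w_P$ in the wedge summand indexed by $t|_{V(P)}$. This map is continuous on each closed cell, and it is cellular.

With the standard cubical structure on Euclidean spaces, the cellular chain complex of $\widetilde Z$ is
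\[
\bigoplus_{\pi}C_*\big(\ZZ^{\supp\pi}\times\RR^{V\setminus\supp\pi}\big)\otimes e_\pi,
\]
where $\pi$ runs over the packings of~$\QQ$. That of $W(\QQ)$ is $\bigoplus_\pi C_*(\ZZ^{\supp\pi})\otimes e_\pi$. On each summand, $g$ is induced by the projection along $\RR^{V\setminus\supp\pi}$. So $g$ is a homology isomorphism of simply connected complexes.
\end{proof}

\subsection{Proof of Theorem~\ref{th:homotopy}}\label{subs:loops}
By a \emph{bouquet} we mean a space homotopy equivalent to an at most countable wedge of spheres of dimension at least two. We need two standard facts.
\begin{enumerate}
\item[(1)] A homotopy retract of a bouquet is a bouquet. Indeed, it is simply connected, and its homology is countable, free and consists of spherical classes.
\item[(2)] If $F_1,\dots,F_k$ are bouquets, then so is $\Sigma(\Omega F_1\times\dots\times\Omega F_k)$. This follows from the splitting $\Sigma\Omega\Sigma A\simeq\bigvee_{j\ge1}\Sigma A^{\wedge j}$ for connected~$A$ (\cite{Jam}) and from $\Sigma(A\times A')\simeq\Sigma A\vee\Sigma A'\vee\Sigma(A\wedge A')$.
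\end{enumerate}

\begin{lemma}\label{lem:split}
Let $Q\in\mathcal L\subset\QQ$. Then $\Omega W(\mathcal L)\simeq\Omega W_Q\times\Omega F_1\times\dots\times\Omega F_k$ for some bouquets $F_1,\dots,F_k$.
\end{lemma}

\begin{proof}
We use induction on $|\mathcal L|$, the case $\mathcal L=\{Q\}$ being trivial. Choose $P\in\mathcal L\setminus\{Q\}$. Put $W'=W(\mathcal L\setminus\{P\})$, and let $L\subset W'$ be the subcomplex defined by the elements of $\mathcal L$ that are vertex-disjoint from~$P$. Then
\[
W(\mathcal L)=W'\cup_L(L\times W_P).
\]
The projection $W(\mathcal L)\to W'$ has a section, so $\Omega W(\mathcal L)\simeq\Omega W'\times\Omega F$, where $F$ is its homotopy fibre. It suffices to show that $F$ is a bouquet.

Let $A$ be the homotopy fibre of the inclusion $L\to W'$. Taking homotopy fibres over $W'$ preserves homotopy pushouts (\cite{Mat}). So $F$ is the homotopy pushout of $*\leftarrow A\to A\times W_P$. Since $W_P$ is a suspension, this gives
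\[
F\simeq A_+\wedge W_P\simeq W_P\vee(A\wedge W_P).
\]
It remains to check that $\Sigma A$ is a bouquet.

The inclusion $L\to W'$ has a retraction, namely the coordinate projection. Let $A'$ be the homotopy fibre of this retraction. Then
\[
\pi_n(W')=\pi_n(L)\oplus\pi_n(A'),\qquad\pi_{n-1}(A)=\pi_n(W')/\pi_n(L).
\]
Hence the composite $\Omega A'\to\Omega W'\to A$ is a homotopy equivalence, and $A$ is a homotopy retract of $\Omega W'$. By the induction hypothesis and~(2), $\Sigma\Omega W'$ is a bouquet. By~(1), so is $\Sigma A$.
\end{proof}

Apply Lemma~\ref{lem:split} with $\mathcal L=\QQ$ and with $Q$ a single edge. Together with Lemma~\ref{lem:cover}, it gives
\[
\pi_n|X_G|\cong\pi_n(W_Q)\oplus\pi_n(F_1)\oplus\dots\oplus\pi_n(F_k),\qquad n\ge2.
\]
Hilton's theorem (\cite{Hil}) expresses $\pi_n$ of a finite wedge of simply connected spheres as a direct sum of groups $\pi_n(S^m)$, $m\ge2$, indexed by basic Whitehead products. It extends to countable wedges by passing to the limit. So each $\pi_n(S^m)$ occurs at most countably often on the right.

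The space $W_Q$ is an infinite wedge of $2$-spheres. It has infinitely many basic products of each weight $j\ge1$, and each of them contributes $\pi_n(S^{j+1})$. Thus every $m\ge2$ occurs infinitely often. Since $\pi_n(S^m)=0$ for $m>n$, Theorem~\ref{th:homotopy} follows.\qed

\subsection{Proof of Theorem~\ref{th:rigid}}
Clearly (a) implies (b), and (b) implies (c) by Theorem~\ref{th:graph}. We show how to recover $G$ from the graded algebra $A=\HH(X_G)\otimes\FF_2$.

The space $A_1$ has basis~$V$. Let $\Lambda$ be the subalgebra generated by~$A_1$. By Proposition~\ref{prop:PBW}, it is the local algebra $\FF_2[V]/(v^2:v\in V)$. Regard each $e\in E$ as a subgraph with two vertices, and let $L_e\subset A_1$ be the plane spanned by its ends. Again by Proposition~\ref{prop:PBW}, there is an isomorphism of $\Lambda$-modules
\[
(\Lambda+\Lambda A_2)/\Lambda\ \cong\ \bigoplus_{e\in E}\Lambda/\Lambda L_e .
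\]
Each summand is cyclic, hence indecomposable, and its annihilator in $A_1$ is~$L_e$. By the Krull--Schmidt theorem, the graded algebra~$A$ determines the family of planes $(L_e)_{e\in E}$ up to reindexing.

For $F\subset E$, the codimension of $\sum_{e\in F}L_e$ in $A_1$ is the number of vertices incident to no edge of~$F$. By inclusion--exclusion, these numbers determine, for each $F\subset E$, the number of vertices whose set of incident edges is exactly~$F$. An isomorphism as in~(c) therefore yields a bijection of edge sets and a bijection of vertex sets which together preserve incidence. Thus (c) implies~(a).\qed

\begin{thebibliography}{99}

\bibitem{AM} M.~Aguiar and S.~Mahajan, \emph{Monoidal functors, species and Hopf algebras}, CRM Monograph Series 29, Amer. Math. Soc., 2010.

\bibitem{BBCG} A.~Bahri, M.~Bendersky, F.~R.~Cohen and S.~Gitler, \emph{The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces}, Adv. Math. 225 (2010), 1634--1668.

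\bibitem{BG} A.~Berenstein and J.~Greenstein, \emph{Primitively generated Hall algebras}, Pacific J. Math. 281 (2016), 287--331.

\bibitem{BOORS} J.~E.~Bergner, A.~M.~Osorno, V.~Ozornova, M.~Rovelli and C.~I.~Scheimbauer, \emph{$2$-Segal sets and the Waldhausen construction}, Topology Appl. 235 (2018), 445--484.

\bibitem{CD} R.~Charney and M.~W.~Davis, \emph{Finite $K(\pi,1)$s for Artin groups}, in: Prospects in topology, Ann. of Math. Stud. 138, Princeton Univ. Press, 1995, 110--124.

\bibitem{DM} A.~Dimakis and F.~M\"uller-Hoissen, \emph{Discrete differential calculus: graphs, topologies, and gauge theory}, J. Math. Phys. 35 (1994), 6703--6735.

\bibitem{DK} T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Math. 2244, Springer, 2019.

\bibitem{GKT1} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion I: basic theory}, Adv. Math. 331 (2018), 952--1015.

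\bibitem{GKT2} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks, \emph{Decomposition spaces and restriction species}, Int. Math. Res. Not. (2020), no.~21, 7558--7616.

\bibitem{Hil} P.~J.~Hilton, \emph{On the homotopy groups of the union of spheres}, J. London Math. Soc. 30 (1955), 154--172.

\bibitem{Jam} I.~M.~James, \emph{Reduced product spaces}, Ann. of Math. 62 (1955), 170--197.

\bibitem{Mat} M.~Mather, \emph{Pull-backs in homotopy theory}, Canad. J. Math. 28 (1976), 225--263.

\bibitem{PT} T.~Panov and S.~Theriault, \emph{The homotopy theory of polyhedral products associated with flag complexes}, Compos. Math. 155 (2019), 206--228.

\bibitem{Sch} W.~R.~Schmitt, \emph{Hopf algebras of combinatorial structures}, Canad. J. Math. 45 (1993), 412--428.

\bibitem{Sta} L.~Stanton, \emph{Loop space decompositions of moment-angle complexes associated to flag complexes}, Q. J. Math. 75 (2024).

\bibitem{Tou} L.~Toury, \emph{Hall algebras of graphs and rooted trees}, arXiv:2609.16849.

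\end{thebibliography}

\end{document}
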